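# Free locally convex spaces with an $\omega^\omega$-base: two universal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a nonempty Tychonoff space, and let $\mathbb Q^\infty$ be the space of finitely supported rational sequences with the box topology. We prove that the free locally convex space $\mathsf L(X)$ has an $\omega^\omega$-base (a $\mathfrak G$-base) if and only if $X$ is a quotient of $\mathbb Q^\infty\times 2^\omega$. We also prove that $C_k(C_k(X))$ has an $\omega^\omega$-base if and only if $X$ is a quotient of $\mathbb Q\times2^\omega$. This determines all $X$ for which $C_k(X)$ has a compact resolution swallowing compact sets, answering a question of Gabriyelyan and Kąkol. It also answers a question of Banakh and Wang. Finally, we remove the assumption $\omega_1<\mathfrak b$ from the Banakh–Leiderman characterization of the uniform spaces whose free topological vector space has an $\omega^\omega$-base.

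## 1. Introduction

All spaces under study are nonempty and Tychonoff, uniform spaces are separated, and vector spaces are real. The set $\omega^\omega$ is ordered pointwise. An *$\omega^\omega$-base* of a neighbourhood filter or a uniformity is a base $(U_\alpha)_{\alpha\in\omega^\omega}$ with $U_\beta\subset U_\alpha$ for $\alpha\le\beta$. A *compact resolution* of a space is an increasing cover $(K_\alpha)_{\alpha\in\omega^\omega}$ by compact sets. It is *fundamental* if every compact set lies in some $K_\alpha$.

We write $\mathsf L(X)$ and $\mathsf V(X)$ for the free locally convex space and the free topological vector space over $X$. For a uniform space $X$, the space $\mathsf V_u(X)$ is the free topological vector space with respect to uniformly continuous maps.

The space $C_k(X)$ is $C(X)$ with the compact-open topology, and $X$ is *Ascoli* if every compact subset of $C_k(X)$ is equicontinuous. Sequential spaces are $k$-spaces, and $k$-spaces are Ascoli. A continuous surjection $q:Y\to X$ is *$\mathbb R$-quotient* if a function $f:X\to\mathbb R$ is continuous whenever $f\circ q$ is. It is *compact-covering* if every compact subset of $X$ is the image of a compact set.

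### Previously known results

The main theorem of Banakh and Leiderman [6, Theorem 8.1] says that the following are equivalent:

- $\mathsf L(X)$ has an $\omega^\omega$-base;
- $\mathsf V(X)$ has an $\omega^\omega$-base;
- the finest uniformity of $X$ has an $\omega^\omega$-base, and $C(X)$ has an increasing cofinal family indexed by $\omega^\omega$.

For Ascoli $X$, they showed that these conditions are also equivalent to $C_k(C_k(X))$ having an $\omega^\omega$-base; see also [11].

In [7, Theorem 1.2], building on [4], they proved that the condition on $C(X)$ can be replaced by separability or by $\sigma$-compactness of $X$. They also proved, assuming $\omega_1<\mathfrak b$, that $\mathsf V_u(X)$ has an $\omega^\omega$-base exactly when the uniform space $X$ is separable and its uniformity has an $\omega^\omega$-base [7, Theorem 1.1(1)].

These criteria reduce one $\omega^\omega$-base to another. An explicit description of the spaces $X$ was available in special classes. Banakh [4] showed that $\mathbb R$-quotient images of $\sigma$-compact metrizable spaces satisfy the criteria. He also showed that a Fréchet–Urysohn space satisfying them is a closed image of such a space.

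Gabriyelyan and Kąkol [11, Problem 1.3] asked for which $X$ the space $C_k(X)$ has a (fundamental) compact resolution. They showed that, among metrizable spaces, these are the $\sigma$-compact ones. Banakh and Wang [8, Problem 1.12] asked whether a Lašnev space $X$ (a closed image of a metrizable space) with $C_k(X)$ analytic must be a quotient of a $\sigma$-compact metrizable space.

### New results

**Theorem A.** *For every Tychonoff space $X$ the following are equivalent.*

1. *$\mathsf L(X)$, or equivalently $\mathsf V(X)$, has an $\omega^\omega$-base.*
2. *$X$ is a quotient image of $\mathbb Q^\infty\times2^\omega$.*
3. *$X$ is an $\mathbb R$-quotient image of $\mathbb Q^\infty\times2^\omega$.*

**Theorem B.** *For every Tychonoff space $X$ the following are equivalent.*

1. *$C_k(C_k(X))$ has an $\omega^\omega$-base.*
2. *$C_k(X)$ has a fundamental compact resolution.*
3. *$\mathsf L(X)$ has an $\omega^\omega$-base and $X$ is Ascoli.*
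4. *$\mathsf L(X)$ has an $\omega^\omega$-base and $X$ is sequential.*
5. *$X$ is the image of $\mathbb Q\times2^\omega$ under a compact-covering quotient map.*
6. *$X$ is an $\mathbb R$-quotient image of a $\sigma$-compact metrizable space.*

The new implications are (1)⇒(2) in Theorem A and each of (2)⇒(3)⇒(4)⇒(5) in Theorem B. In particular, the Ascoli property, which is a hypothesis in [6, 7, 11], follows from the existence of an $\omega^\omega$-base in $C_k(C_k(X))$.

The two classes differ. The Arens–Fort space is countable and has an $\omega^\omega$-base at each point, so it belongs to the first class by [6, Theorem 8.1(6)]. It is not sequential, so it does not belong to the second.

**Corollary C.** *For an Ascoli space $X$ the following are equivalent: $C_k(X)$ is analytic; $C_k(X)$ has a compact resolution; $X$ is a quotient of $\mathbb Q\times2^\omega$.*

Theorem B solves the Gabriyelyan–Kąkol problem for fundamental compact resolutions. Corollary C solves it for arbitrary compact resolutions when $X$ is Ascoli. Since Lašnev spaces are Ascoli, Corollary C also answers the Banakh–Wang question affirmatively.

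**Theorem D** (ZFC)**.** *For a uniform space $X$, the space $\mathsf V_u(X)$ has an $\omega^\omega$-base if and only if $X$ is separable and its uniformity has an $\omega^\omega$-base.*

## 2. Preliminaries

We use the following known results.

**(F1)** [7, Theorem 1.2], [6, Theorem 8.1]. $\mathsf L(X)$ has an $\omega^\omega$-base if and only if $\mathsf V(X)$ does. In that case the finest uniformity of $X$ has an $\omega^\omega$-base, and $X$ is a countable union of compact metrizable subspaces.

**(F2)** [6, Theorem 4.3]. $\mathsf L(X)$ has an $\omega^\omega$-base if and only if there is an increasing family $(E_\alpha)_{\alpha\in\omega^\omega}$ of pointwise bounded equicontinuous subsets of $C(X)$ such that every pointwise bounded equicontinuous set lies in some $E_\alpha$.

**(F3)** [10]. $C_k(Y)$ has an $\omega^\omega$-base if and only if $Y$ has a fundamental compact resolution.

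**(F4)** (Christensen [9]). A separable metrizable space with a fundamental compact resolution is Polish.

**(F5)** If $C(X)$ has a compact resolution in the pointwise topology, then $X$ is countably tight. Indeed, $C_p(X)$ is then $K$-analytic by Tkachuk [14], hence Lindelöf, and Asanov's theorem [2, I.4.1] applies.

**(F6)** (Alexandroff–Urysohn [1]; see [13]). A nonempty zero-dimensional $\sigma$-compact metrizable space that is nowhere locally compact and has no nonempty countable open subset is homeomorphic to $\mathbb Q\times2^\omega$.

For $s\in\omega^{<\omega}$ let $[s]=\{\alpha\in\omega^\omega:\alpha\text{ extends }s\}$. For a decreasing family of sets $(U_\alpha)_{\alpha\in\omega^\omega}$ put
$$U_s=\bigcap_{\alpha\in[s]}U_\alpha .$$
The following diagonal argument is standard; compare [6, Lemma 6.2] and [4].

**Lemma 2.1.** *Let $(U_\alpha)$ be decreasing and let $\alpha\in\omega^\omega$.*

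(a) *If $s(i)\ge\alpha(i)$ for all $i<|s|$, then $U_s\subset U_\alpha$.*

(b) *If $F_k$, $k\in\omega$, are finite sets with $F_k\cap U_{\alpha|k}=\emptyset$, then some $U_\beta$ is disjoint from $\bigcup_kF_k$.*

*Proof.* (a) The sequence $s$ has an extension $\beta\ge\alpha$.

(b) For $y\in F_k$ choose $\beta_{k,y}\in[\alpha|k]$ with $y\notin U_{\beta_{k,y}}$. Since $\beta_{k,y}(i)=\alpha(i)$ for $k>i$, these functions take finitely many values at each $i$. Let $\beta$ be a common upper bound. ∎

**Lemma 2.2.** *Let $q:Y\to X$ be $\mathbb R$-quotient.*

(a) *A pointwise bounded set $E\subset C(X)$ is equicontinuous if and only if $E\circ q=\{f\circ q:f\in E\}$ is equicontinuous.*

(b) *If $Y$ is $\sigma$-compact and has a compatible uniformity with an $\omega^\omega$-base, then $\mathsf L(X)$ has an $\omega^\omega$-base.*

*Proof.* (a) Suppose that $E\ne\emptyset$ and $E\circ q$ is equicontinuous. Fix $x_0\in X$ and put $h(x)=\sup_{f\in E}|f(x)-f(x_0)|$. Then $h\circ q$ is continuous, so $h$ is continuous. As $h(x_0)=0$, the set $E$ is equicontinuous at $x_0$. The converse is clear.

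(b) Write $Y=\bigcup_nK_n$ with $K_n$ compact, and let $(U_\alpha)$ be the given base. The poset $\omega^\omega\times(\omega^\omega)^{\omega\times\omega}$ is isomorphic to $\omega^\omega$. For an element $\pi=((b_n),(\alpha_{n,m}))$ of it, let $E_\pi$ consist of the $f\in C(X)$ such that
$$|f(q(y))|\le b_n\quad\text{and}\quad |f(q(y))-f(q(y'))|\le2^{-m}$$
for all $n,m$, all $y\in K_n$ and all $y'\in U_{\alpha_{n,m}}[y]$.

The sets $E_\pi$ increase with $\pi$, are pointwise bounded, and are equicontinuous by (a). If $E\subset C(X)$ is pointwise bounded and equicontinuous, then compactness of $K_n$ and the Lebesgue covering lemma provide $b_n$ and $\alpha_{n,m}$ with $E\subset E_\pi$. Apply (F2). ∎

## 3. Proof of Theorem A

### A countable family of closed sets

Suppose that $\mathsf L(X)$ has an $\omega^\omega$-base. We fix notation that will be used again in Sections 5 and 6.

By (F1), $X$ has a countable network. So it is hereditarily Lindelöf, normal and countably tight, and its compact subsets are metrizable. Let $(U_\alpha)$ be an $\omega^\omega$-base of its finest uniformity. Passing to closures, we assume that each $U_\alpha$ is closed in $X\times X$.

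Put $D=\omega\times2^\omega$. Every nonempty closed subset of $X$ is a countable union of compact metrizable sets, hence a continuous image of $D$. Fix a continuous surjection $p:D\to X$. For $d=(n,c)\in D$ and $m\in\omega$ put
$$B_m(d)=\{n\}\times\{c'\in2^\omega:c'|m=c|m\}.$$
These sets form a countable base $\mathcal B$ of compact open subsets of $D$. For $B\in\mathcal B$ and $s\in\omega^{<\omega}$ put
$$N(B,s)=U_s[p(B)]=\{y\in X:(x,y)\in U_s\text{ for some }x\in p(B)\}.$$
This set contains $p(B)$. It is closed because $U_s$ is closed and $p(B)$ is compact.

The next lemma collects network properties of the kind studied in [4].

**Lemma 3.1.** *Let $x=p(d)$ and let $O$ be a neighbourhood of $x$.*

(a) *There are $m$ and $\alpha$ with $U_\alpha[p(B_m(d))]\subset O$.*

(b) *For every $\alpha$, the set $\bigcup_kU_{\alpha|k}[x]$ is a neighbourhood of $x$.*

(c) *If $x_j\to x$, then some $N(B,s)\subset O$ contains all but finitely many $x_j$.*

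*Proof.* (a) Choose $\alpha$ with $U_\alpha[U_\alpha[x]]\subset O$, and then $m$ with $p(B_m(d))\subset U_\alpha[x]$.

(b) Otherwise, by countable tightness, $x$ is in the closure of a set $\{y_k:k\in\omega\}$ disjoint from this union. Lemma 2.1(b), applied to $F_k=\{(x,y_k)\}$, gives a neighbourhood $U_\beta[x]$ containing no $y_k$. This is a contradiction.

(c) Take $m,\alpha$ from (a). It suffices to find $k$ such that $U_{\alpha|k}[x]$ contains almost all $x_j$, since then $N(B_m(d),\alpha|k)$ works. If there is no such $k$, choose $j_0<j_1<\cdots$ with $(x,x_{j_k})\notin U_{\alpha|k}$. By Lemma 2.1(b), some $U_\beta[x]$ contains no $x_{j_k}$, contradicting convergence. ∎

### The quotient map

In Theorem A, (2)⇒(3) is trivial. The space $\mathbb Q^\infty\times2^\omega$ is a $\sigma$-compact abelian topological group with an $\omega^\omega$-base at zero. So (3)⇒(1) follows from Lemma 2.2(b).

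Assume (1). We construct a quotient map
$$q:\Omega=D\times\mathbb Q\times\mathbb Q^\infty\times2^\omega\longrightarrow X.$$
This suffices, because $\omega\times\mathbb Q\cong\mathbb Q$, $\ \mathbb Q\times\mathbb Q^\infty\cong\mathbb Q^\infty$ and $2^\omega\times2^\omega\cong2^\omega$.

Choose positive irrationals $\varepsilon_1>\varepsilon_2>\cdots$ tending to $0$. For $t\in\mathbb Q$ let $\ell(t)\in\omega\cup\{\infty\}$ be the number of $i\ge1$ with $|t|<\varepsilon_i$. Thus $\ell(t)=\infty$ exactly when $t=0$, and the sets $\{\ell\ge m\}$ form a clopen base at $0$.

For each $m\in\omega$, partition the nonempty open set $\{\ell=m\}$ into nonempty open sets $Q_{m,b,n}$, where $b,n\in\omega$. For each $B\in\mathcal B$ and $s\in\omega^{<\omega}$ fix a continuous surjection $g_{B,s}:D\to N(B,s)$.

Let $(d,t,v,c)\in\Omega$. If $t=0$, put $q(d,0,v,c)=p(d)$. If $t\in Q_{m,b,n}$, let $k$ be the least $i$ with $\ell(v_i)>b$, which exists because $v$ is finitely supported. Put
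$$s=\big(\max\{m,\ell(v_i)\}\big)_{i<k}\in\omega^{<\omega},\qquad q(d,t,v,c)=g_{B_m(d),s}(n,c).$$
Clearly $q$ is onto.

*The map $q$ is continuous.* On the open set $\{t\ne0\}$ the data $m,b,n,k,s,B_m(d)$ are locally constant, so $q$ is continuous there.

Consider a point $(d,0,v,c)$ and a neighbourhood $O$ of $p(d)$. Choose $m_0,\alpha$ with $U_\alpha[p(B_{m_0}(d))]\subset O$. Choose $j$ with $v_i=0$ for all $i\ge j$, and increase $m_0$ so that $m_0\ge\alpha(i)$ for all $i<j$. The conditions
$$d'\in B_{m_0}(d),\qquad \ell(t')\ge m_0,\qquad \ell(v'_i)\ge\alpha(i)\ \text{ for all } i\ge j$$
define a neighbourhood of $(d,0,v,c)$. Let $(d',t',v',c')$ satisfy them. If $t'=0$, its image is $p(d')\in O$. Otherwise its data satisfy $m\ge m_0$ and $s(i)\ge\alpha(i)$ for all $i<|s|$. By Lemma 2.1(a), its image lies in
$$U_s[p(B_m(d'))]\subset U_\alpha[p(B_{m_0}(d))]\subset O .$$

*The map $q$ is quotient.* Suppose that $q^{-1}(O)$ is open and $x=p(d)\in O$. Then $q^{-1}(O)$ contains the compact set $\{(d,0,0)\}\times2^\omega$. By the tube lemma there are $m$ and $\alpha$, with $\alpha(i)\ge m$ for all $i$, such that
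$$\{d\}\times\{\ell\ge m\}\times\{v:\ell(v_i)\ge\alpha(i)\text{ for all }i\}\times2^\omega\subset q^{-1}(O).$$

Fix $k$, and choose $b$ with $b\ge\alpha(i)$ for all $i<k$. Choose $v$ with $\ell(v_i)=\alpha(i)$ for $i<k$ and $v_i=0$ for $i\ge k$. For any $(n,c)\in D$ and $t\in Q_{m,b,n}$ we obtain
$$g_{B_m(d),\alpha|k}(n,c)=q(d,t,v,c)\in O.$$
Hence $U_{\alpha|k}[x]\subset N(B_m(d),\alpha|k)\subset O$ for every $k$. By Lemma 3.1(b), $O$ is a neighbourhood of $x$. So $O$ is open, and Theorem A is proved. ∎

## 4. A fundamental compact resolution forces the Ascoli property

In this section $X$ is any Tychonoff space such that $C_k(X)$ has a fundamental compact resolution $(K_\alpha)$.

**Lemma 4.1.** *If $h_n\in C(X)$ are nonnegative and $\sum_nh_n$ converges uniformly on compact sets, then $\sum_nh_n$ is continuous.*

*Proof.* Give $\mathbb R^X$ the topology of uniform convergence on compact subsets of $X$. It is a Hausdorff space containing $C_k(X)$ as a subspace. The map
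$$\Phi:2^\omega\to\mathbb R^X,\qquad\Phi(a)=\sum_na(n)h_n,$$
is continuous, since $a|n=a'|n$ implies $|\Phi(a)-\Phi(a')|\le\sum_{i\ge n}h_i$.

Put $H=\Phi^{-1}(C(X))$. The sets $\Phi^{-1}(K_\alpha)$ form an increasing family of compact subsets of $H$. If $L\subset H$ is compact, then $\Phi(L)$ is compact in $C_k(X)$, so $L\subset\Phi^{-1}(K_\alpha)$ for some $\alpha$. By (F4), $H$ is Polish, hence a $G_\delta$-set in $2^\omega$. It is dense because it contains all finitely supported sequences.

The map $a\mapsto\mathbf 1-a$ is a homeomorphism of $2^\omega$. By the Baire category theorem there is $a$ such that both $a$ and $\mathbf 1-a$ lie in $H$. Then $\sum_nh_n=\Phi(a)+\Phi(\mathbf 1-a)$ is continuous. ∎

**Proposition 4.2.** *The space $X$ is Ascoli.*

*Proof.* Suppose that a compact set $E\subset C_k(X)$ is not equicontinuous at $x$. The sets $K_\alpha$ are also compact in the pointwise topology, so $X$ is countably tight by (F5). Hence there are $\varepsilon>0$, points $y_n\in X$ and functions $f_n\in E$ with
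$$x\in\overline{\{y_n:n\in\omega\}},\qquad|f_n(y_n)-f_n(x)|>\varepsilon .$$
Put $g_0=0$, $\ g_n=\max_{i<n}|f_i-f_i(x)|$ for $n\ge1$, and $g=\sup_ng_n$.

Let $K\ni x$ be compact and let $\delta>0$. The restrictions $f_i|K$ form a totally bounded subset of the Banach space $C(K)$. So there is $n$ such that every $f_i$ is within $\delta$ on $K$ of some $f_j$ with $j<n$. Then $0\le g-g_n\le2\delta$ on $K$.

Thus $g_n$ increases to $g$ uniformly on compact sets. By Lemma 4.1, applied to $h_n=g_{n+1}-g_n$, the function $g$ is continuous. But $g(x)=0$ and $g(y_n)>\varepsilon$ for all $n$, a contradiction. ∎

## 5. The Ascoli property forces sequentiality

In Sections 5 and 6 we assume that $X$ is Ascoli and $\mathsf L(X)$ has an $\omega^\omega$-base. We use the notation of Section 3 and enumerate the closed sets $N(B,s)$ as $N_0,N_1,\dots$.

The next lemma uses the technique of expanding points to a compact-finite family of open sets; compare [5].

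**Lemma 5.1.** *A sequence in $X$ with no convergent subsequence has no cluster point.*

*Proof.* Let $(x_n)$ have no convergent subsequence. The set
$$W_n=X\setminus\bigcup\{N_i:i\le n,\ x_n\notin N_i\}$$
is an open neighbourhood of $x_n$.

We claim that each compact set meets $W_n$ for only finitely many $n$. Otherwise, since compact sets are metrizable, there are $n_0<n_1<\cdots$ and points $y_j\in W_{n_j}$ converging to some $y$. Let $O$ be a neighbourhood of $y$. By Lemma 3.1(c), some $N_i\subset O$ contains almost all $y_j$. For large $j$ we have $n_j\ge i$ and $y_j\in N_i\cap W_{n_j}$, which forces $x_{n_j}\in N_i\subset O$. Thus $x_{n_j}\to y$, a contradiction.

Choose continuous $f_n:X\to[0,1]$ with $f_n(x_n)=1$ and $f_n=0$ outside $W_n$. By the claim, $f_n\to0$ in $C_k(X)$. Since $X$ is Ascoli, $\{f_n:n\in\omega\}$ is equicontinuous. So each $x\in X$ has a neighbourhood on which $|f_n-f_n(x)|<1$ for all $n$. As $f_n(x)=0$ for large $n$, this neighbourhood contains $x_n$ for only finitely many $n$. ∎

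**Proposition 5.2.** *The space $X$ is sequential.*

*Proof.* Call $T\subset X$ *thin* if it is countable and no sequence of distinct points of $T$ converges in $X$. Thin sets are closed: for infinite $T$, apply Lemma 5.1 to an injective enumeration.

Let $A$ be sequentially closed and let $x\in\overline A$. The sets $V_\alpha=U_\alpha[x]$ form an $\omega^\omega$-base of closed neighbourhoods of $x$. Call $s\in\omega^{<\omega}$ *good* if there is a thin set $T\subset A$ that meets $V_\alpha$ for every $\alpha\in[s]$. If $V_s\cap A\ne\emptyset$, then $s$ is good, as witnessed by a singleton.

*Claim. If $s^\frown m$ is good for every $m\in\omega$, then $s$ is good.*

We may assume that $V_s\cap A=\emptyset$. Then the open sets $X\setminus V_\alpha$, $\alpha\in[s]$, cover the Lindelöf space $A$. Hence there are $\alpha_0\le\alpha_1\le\cdots$ in $[s]$ such that
$$A\cap\bigcap_jV_{\alpha_j}=\emptyset\quad\text{and}\quad m_j:=\alpha_j(|s|)\ge j .$$
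Let $T_j$ witness that $s^\frown m_j$ is good, and put
$$T=\bigcup_j\,(T_j\cap V_{\alpha_j})\subset A .$$

Given $\alpha\in[s]$, take $j$ with $m_j\ge\alpha(|s|)$. Then $\beta=\max\{\alpha,\alpha_j\}$ lies in $[s^\frown m_j]$. So $T_j$ meets $V_\beta\subset V_\alpha\cap V_{\alpha_j}$, and therefore $T$ meets $V_\alpha$.

Suppose that a sequence of distinct points of $T$ converges to $y$. Each thin set $T_j$ contains only finitely many of its terms. As the closed sets $V_{\alpha_j}$ decrease, the sequence is eventually in each of them, so $y\in\bigcap_jV_{\alpha_j}$. Also $y\in A$, since $A$ is sequentially closed. This is impossible. So $T$ is thin, and the claim is proved.

If the empty sequence were not good, the claim would yield $\alpha\in\omega^\omega$ such that no $\alpha|k$ is good. Then $\bigcup_kV_{\alpha|k}$ would be disjoint from $A$. By Lemma 3.1(b), this contradicts $x\in\overline A$.

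So some thin set $T\subset A$ meets every $V_\alpha$. Hence $x\in\overline T=T\subset A$, and $A$ is closed. ∎

## 6. A $\sigma$-compact metrizable preimage

The coding of points by a countable network in the next proof is in the spirit of Michael [12]. The application of Christensen's theorem to a remainder follows an idea of [3] and [6, Theorem 2.2].

**Proposition 6.1.** *There are a $\sigma$-compact set $M\subset2^\omega$ and a compact-covering quotient map $q:M\to X$.*

*Proof.* Define $e:X\to2^\omega$ by $e(x)(i)=1$ if and only if $x\in N_i$. This map need not be continuous. Let $Z$ be the closure of $e(X)$. For $z\in Z$ the sets
$$X_k(z)=\{x\in X:e(x)|k=z|k\},\qquad k\in\omega,$$
are nonempty and decreasing.

Let $M$ be the set of $z\in Z$ for which there is $x\in X$ such that every neighbourhood of $x$ contains some $X_k(z)$. Since $X$ is Hausdorff, this $x$ is unique. Denote it by $q(z)$.

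*Step 1. If $x_j\to x$ and $e(x_j)\to z$, then $z\in M$ and $q(z)=x$.*

Let $O$ be a neighbourhood of $x$. By Lemma 3.1(c), some $N_i\subset O$ contains almost all $x_j$. Then $z(i)=1$, so $X_{i+1}(z)\subset N_i\subset O$.

Applying this to constant sequences gives $e(X)\subset M$ and $q(e(x))=x$ for all $x$.

*Step 2. The map $q$ is continuous.*

Let $O$ be a closed neighbourhood of $q(z)$, and choose $k$ with $X_k(z)\subset O$. If $z'\in M$ and $z'|k=z|k$, then $q(z')\in\overline{X_k(z')}=\overline{X_k(z)}\subset O$.

*Step 3. The map $q$ is compact-covering and quotient.*

Let $K\subset X$ be compact, hence sequentially compact. By Step 1, the compact set $L=\overline{e(K)}$ lies in $M$ and $q(L)=K$.

If $q^{-1}(F)$ is closed in $M$, then $F\cap K=q(L\cap q^{-1}(F))$ is compact for every such $K$. By Proposition 5.2, $X$ is a $k$-space, so $F$ is closed.

*Step 4. The set $M$ is $\sigma$-compact.*

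Take $(E_\alpha)$ as in (F2) and put $\varphi_\alpha=\sup\{|f|:f\in E_\alpha\cup\{0\}\}$. These functions are continuous and increase with $\alpha$. Every $f\in C(X)$ is bounded above by one of them. Put
$$R_\alpha=\{z\in Z:\varphi_\alpha\text{ is unbounded on }X_k(z)\text{ for every }k\}.$$
The sets $R_\alpha$ are closed in $Z$ and increase with $\alpha$. They are disjoint from $M$, because for $z\in M$ the function $\varphi_\alpha$ is bounded near $q(z)$.

Let $L\subset Z\setminus M$ be nonempty and compact. For each $k$, choose one point from each of the finitely many distinct sets $X_k(z)$, $z\in L$. List these choices, in order of increasing $k$, as a sequence $(x_j)$. Every cluster point of $(e(x_j))$ lies in $L$. Moreover, each $X_k(z)$ with $z\in L$ contains $x_j$ for infinitely many $j$.

If $(x_j)$ had a convergent subsequence, then along a further subsequence $e(x_j)$ would converge to a point of $L$. By Step 1 that point would lie in $M$, which is impossible. So, by Lemma 5.1, $(x_j)$ has no cluster point. Its range is therefore closed and discrete, and each value occurs only finitely often.

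By the Tietze theorem there is $f\in C(X)$ with $f(x_j)\ge j$ for all $j$. Choose $\alpha$ with $f\le\varphi_\alpha$. Then $L\subset R_\alpha$.

Thus $(R_\alpha)$ is a fundamental compact resolution of $Z\setminus M$. By (F4), $Z\setminus M$ is a $G_\delta$-set in the compact space $Z$. Hence $M$ is $\sigma$-compact. ∎

## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* The equivalence (1)⇔(2) is (F3) with $Y=C_k(X)$.

(2)⇒(3). By Proposition 4.2, $X$ is Ascoli, so the members of the resolution are pointwise bounded and equicontinuous. By the classical Ascoli theorem, every pointwise bounded equicontinuous set has compact closure in $C_k(X)$. It therefore lies in a member of the resolution. Apply (F2).

(3)⇒(2). The closures in $C_k(X)$ of the sets in (F2) form a fundamental compact resolution.

(3)⇔(4). This follows from Proposition 5.2 and the fact that sequential spaces are Ascoli.

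(3)⇒(5). Take $q:M\to X$ from Proposition 6.1. By (F6), $M\times\mathbb Q\times2^\omega$ is homeomorphic to $\mathbb Q\times2^\omega$. Its projection onto $M$ is open and compact-covering. Compose this projection with $q$.

(5)⇒(6) is trivial.

(6)⇒(3). Let $q:M\to X$ be $\mathbb R$-quotient, with $M$ $\sigma$-compact and metrizable. By Lemma 2.2(b), $\mathsf L(X)$ has an $\omega^\omega$-base. If $E\subset C_k(X)$ is compact, then $E\circ q$ is compact in $C_k(M)$, hence equicontinuous. By Lemma 2.2(a), $E$ is equicontinuous. ∎

*Proof of Corollary C.* Suppose that $X$ is a quotient of $\mathbb Q\times2^\omega$. Then $X$ is $\sigma$-compact, and $C_k(X)$ has a compact resolution by Theorem B. These two properties imply that $C_k(X)$ is analytic [11, Proposition 2.11]. Every analytic space has a compact resolution, being a continuous image of $\omega^\omega$.

Now let $X$ be Ascoli and let $(K_\alpha)$ be a compact resolution of $C_k(X)$. Each $K_\alpha$ is equicontinuous, so the sets
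$$\{(x,y):|f(x)-f(y)|\le2^{-\alpha(0)}\text{ for all }f\in K_\alpha\}$$
form an $\omega^\omega$-base of a compatible uniformity on $X$. Every continuous real function is uniformly continuous for this uniformity. The functions $\sup\{|f|:f\in K_\alpha\cup\{0\}\}$ form an increasing cofinal family in $C(X)$.

By [7, Theorem 1.1(3)], a uniform space with these three properties is $\sigma$-compact. Lemma 2.2(b), applied to the identity map, shows that $\mathsf L(X)$ has an $\omega^\omega$-base. Now apply Theorem B. ∎

## 8. Proof of Theorem D

We regard the uniform space $X$ as a subset of $\mathsf V_u(X)$.

**Lemma 8.1.** *If $F\subset X$ is bounded in the topological vector space $\mathsf V_u(X)$, then $F$ is totally bounded in $X$.*

*Proof.* Otherwise there are a uniformly continuous pseudometric $\rho$ and points $x_n\in F$, $n\ge1$, with $\rho(x_n,x_m)\ge2$ for $n\ne m$. Put $u_n(x)=\max\{0,1-\rho(x,x_n)\}$. At each point at most one $u_n$ is nonzero.

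Let $L_0[0,1]$ be the space of measurable functions with the topology of convergence in measure. Define
$$h:X\to L_0[0,1],\qquad h(x)=\sum_{n\ge1}n\,\mathbf 1_{[0,u_n(x)]}.$$
The functions $h(x)$ and $h(y)$ differ on a set of measure at most $\sum_n|u_n(x)-u_n(y)|\le2\rho(x,y)$. So $h$ is uniformly continuous and extends to a continuous linear map on $\mathsf V_u(X)$. Hence $h(F)$ is bounded, and $h(x_n)/n\to0$. But $h(x_n)/n=\mathbf 1_{[0,1]}$ for all $n$, a contradiction. ∎

*Proof of Theorem D.* Two parts are proved in ZFC in [7, Theorem 1.1(1)]: the "if" part, and the fact that an $\omega^\omega$-base of $\mathsf V_u(X)$ yields an $\omega^\omega$-base $(U_\alpha)$ of the uniformity of $X$. It remains to prove separability.

We may assume that each $U_\alpha$ is symmetric. Let $(W_\alpha)$ be an $\omega^\omega$-base at zero in $\mathsf V_u(X)$. Passing to balanced hulls, we assume that each $W_\alpha$ is balanced. For $s\in\omega^{<\omega}$ put
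$$G_s=X\cap(|s|+1)W_s .$$
For all $x\in X$ and $\alpha\in\omega^\omega$ there is $k$ with $x\in G_{\alpha|k}$. Otherwise Lemma 2.1(b) would give a neighbourhood $W_\beta$ of zero containing none of the points $x/(k+1)$.

Let $\mathcal H$ be the countable family of finite intersections of the sets $G_s$. Call a pair $(H,s)\in\mathcal H\times\omega^{<\omega}$ *small* if $H\subset U_s[P]$ for some finite $P\subset X$. Fix one such $P$ for each small pair, and let $S$ be the union of these sets. We show that the countable set $S$ is dense.

Fix $x\in X$. Choose $H_0\supset H_1\supset\cdots$ in $\mathcal H$, all containing $x$, such that every $G_s$ containing $x$ includes some $H_i$.

For any finite sets $F_i\subset H_i$, the union $F=\bigcup_iF_i$ is totally bounded. Indeed, given $\alpha$, choose $k$ with $x\in G_{\alpha|k}$. Then all but finitely many points of $F$ lie in $G_{\alpha|k}\subset(k+1)W_\alpha$. So $F$ is bounded in $\mathsf V_u(X)$, and Lemma 8.1 applies.

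Now fix $\alpha$, and suppose that none of the pairs $(H_i,\alpha|i)$ is small. For each $i$ we can then choose a set $F_i\subset H_i$ of $i+1$ points such that $(y,y')\notin U_{\alpha|i}$ for all distinct $y,y'\in F_i$. Apply Lemma 2.1(b) to these finite sets of pairs. It gives $\beta$ such that $(y,y')\notin U_\beta$ whenever $y,y'$ are distinct points of the same $F_i$. Since $|F_i|\to\infty$, this contradicts the total boundedness of $\bigcup_iF_i$.

So some pair $(H_i,\alpha|i)$ is small, and
$$x\in H_i\subset U_{\alpha|i}[S]\subset U_\alpha[S].$$
As $x$ and $\alpha$ were arbitrary, $S$ is dense. ∎
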